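\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On the non-vanishing of theta functions for $Z_N$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\bC{{\bf C}}
\def\bZ{{\bf Z}}
\def\bP{{\bf P}}
\def\bE{{\bf E}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary ${\bf Z}_N$ curve and an arbitrary point of its Jacobian
we count the theta functions with ${\bf Z}_N$ invariant characteristics
which do not vanish at that point.
If $N=2$, or if the genus is large compared with $N$, the minimum is the
number of theta constants in the Thomae formula, and it is attained only
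at the characteristics of that formula.
For prime $N$ we determine the count at every point, up to factors
depending only on $N$.
For every $N$ and every genus we prove that these theta functions embed
the Jacobian in a projective space.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $C$ be the ${\bf Z}_N$ curve $s^N=\prod_{i=1}^{Nm}(z-\la_i)$,
$g$ its genus and $J$ its Jacobian.
Each ordered partition $\La$ of the branch points into $N$ sets of $m$
elements defines a point $e_\La\in J$. The Thomae formula, found by
Bershadsky and Radul \cite{BR} and proved by Nakayashiki \cite{N}, reads
\[
\theta[e_\La](0)^{2N}=C_\La(\det A)^N\prod_{i<j}(\la_i-\la_j)^{a_{ij}(\La)},
\]
where $A$ is a matrix of periods and the exponents are explicit.
The points $e_\La$ lie in one coset of the group $F$ of ${\bf Z}_N$
invariant points of $J$. They are exactly the points of this coset at
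which $\theta$ is not zero (see \cite{FZ}). Their number is
\[
\nu_0=\frac1N\,\frac{(Nm)!}{(m!)^N},
\]
while $|F|=N^{Nm-2}$. The ratio $\nu_0/|F|$ has the order $m^{-(N-1)/2}$,
so $\theta$ vanishes on almost all of the coset when $m$ is large.

We shall study all the cosets of $F$, on every ${\bf Z}_N$ curve. Set
\[
\nu(u)=\sharp\{e\in F\mid \theta(u+e)\neq0\},\qquad u\in J.
\]
Let $t(u)$ be the least number of points of $C$ needed to represent the
corresponding divisor class of degree $g-1$ modulo the branch points.
Thus $t(u)=0$ precisely on the coset of the Thomae formula.
For prime $N$ our main result (Theorem \ref{main}) is
\[
\nu(u)\asymp\nu_0\,\min\big(1+t(u),\sqrt m\,\big)^{N-1},
\]
with constants depending only on $N$. So $\theta$ can vanish on almost all
of a coset for one reason only: the coset lies within $o(\sqrt m)$ points
of that of the Thomae formula.
For composite $N$ we prove upper and lower bounds with the best possible
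exponents. From them we derive the exact inequality
\[
\nu(u)\geq\nu_0,
\]
in which equality characterizes the coset of the Thomae formula
(Theorem \ref{min}). We prove it for all $m$ if $N=2$.
For $N\geq3$ we prove it only for $m\geq m_0(N)$.
Finally we show, for all $N$ and $m$, that the functions $\theta[e]$,
$e\in F$, define a projective embedding of $J$ (Theorem \ref{emb}).

Let us compare these results with earlier work.
The literature on Thomae formulae \cite{BR,N,FZ,KZ} decides the vanishing
of $\theta$ at invariant divisors, which is the case $t(u)=0$.
For $N=2$ the group $F$ consists of all half periods. Mumford \cite{M}
constructed the hyperelliptic Jacobian by gluing the translates by $F$ of
the complement of the theta divisor. This affine piece was later described
for general spectral curves \cite{B,SZ}, and a different elementary
construction of all Jacobians was given by Anderson \cite{A}.
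The extension of Mumford's theory to ${\bf Z}_N$ curves was suggested at
the end of \cite{N}. Corollary \ref{cover} and Theorem \ref{emb} supply
the covering by affine pieces and the theta embedding.
For a general principal polarization, Pareschi and Salvati Manni
\cite{PS,P} proved that any translate of the theta divisor misses at least
$3^g$ half periods. For hyperelliptic Jacobians Theorem \ref{min} replaces
$3^g$ by the optimal number $\binom{2g+1}{g}$.

The method is as follows. When $t(u)=0$ the direct image of the line bundle
on $\bP^1$ is a sum of eigenbundles, and everything can be computed.
In general there is no such decomposition. We therefore twist the line
bundle by a random combination of branch points and follow the splitting
type of the direct image. The mean degree of a subbundle is a parabolic
degree in the sense of \cite{MS}. We show that at most $2^N$ subbundles
have mean degree near the maximum, and that the degrees of these obey a
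multinomial law. All the other subbundles together can change $\nu(u)$ only
by a bounded factor.

Several devices are borrowed from elsewhere.
The double counting of section 3 is modelled on the LYM inequality
\cite{L}. Section 4 adapts Hamidoune's method of atoms, whose version for
field extensions is in \cite{BSZ}. Section 5 uses Stein's exchangeable
pairs in the manner of \cite{Ch}. The matrix in section 7 is a variant of
the determinantal representations built from the Szeg\"o kernel \cite{BV}.
The distribution of splitting types of direct images was studied in
\cite{ST} for hyperelliptic curves over finite fields.

The plan is the following. Section 1 fixes the notation.
The deficiency of a subbundle is introduced in section 2, and the splitting
types are counted in section 3. Section 4 describes the subbundles of small
deficiency, and section 5 shows that the others can be neglected.
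The estimates for $\nu(u)$ are proved in section 6 and the embedding theorem
in section 7. Section 8 treats some examples, among them the case $N=2$.

\section{Theta function and invariant periods}

Let $N\geq2$ and $n=Nm\geq3$, and let $\la_1,\dots,\la_n$ be distinct
complex numbers. The genus of $C$ is $g=(N-1)(n-2)/2$.
We denote by $\pi:C\to\bP^1$ the function $z$, by $Q_i$ the point over
$\la_i$, by $D$ the fibre over $\infty$, and by $\phi$ a generator of the
covering group. Then
\begin{equation}
\dv(z-\la_i)=NQ_i-D,\qquad \dv s=Q_1+\cdots+Q_n-mD. \label{div}
\end{equation}

For theta functions we use the conventions of \cite{F,N}.
Thus $J=\bC^g/\Gamma$ with $\Gamma=2\pi i\bZ^g+\bZ^g\tau$.
For $e=2\pi ie''+e'\tau$ with real $e',e''$, the function $\theta[e](u)$ is
a non-zero constant times $\exp(ue'^{\,t})\theta(u+e)$.
For $l\in\Gamma$ we have
\begin{equation}
\theta[e](u+l)=\exp\big(-\tfrac12l'\tau l'^{\,t}-ul'^{\,t}
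+2\pi i\langle e,l\rangle\big)\theta[e](u), \label{trans}
\end{equation}
where $\langle e,l\rangle=e'l''^{\,t}-e''l'^{\,t}$.
Let $\Delta$ be the Riemann divisor. By Riemann's theorem,
$\theta(u)\neq0$ if and only if the class $u+\Delta$ of degree $g-1$
is not effective.

Let $F\subset J$ be the group generated by the classes $Q_i-Q_j$.
We write $|k|=\sum k_i$ and ${\bf 1}=(1,\dots,1)$.

\begin{lem}\label{group}
The map $k\mapsto\sum k_iQ_i-(|k|/N)D$ induces a homomorphism of
$\{k\in(\bZ/N)^n\mid |k|=0\}$ onto $F$, whose kernel is generated by
${\bf 1}$. The group $F$ has order $N^{n-2}$ and is the kernel of $1-\phi$.
\end{lem}

\noindent Proof. By (\ref{div}) the map is well defined and surjective, and
it kills ${\bf 1}$. A function whose divisor is $\phi$ invariant is an
eigenvector of $\phi$, so it has the form $s^jr(z)$. Its order at every
$Q_i$ is $j$ modulo $N$. This gives the kernel and the order of $F$.

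The forms $z^{\beta-1}dz/s^\alpha$ $(1\leq\alpha<N,\ 1\leq\beta<\alpha m)$
are a basis of the holomorphic 1-forms. Hence each $N$-th root of unity
other than $1$ has multiplicity $n-2$ as an eigenvalue of $\phi$ on
$\Gamma$. So $1-\phi$ has degree $N^{n-2}$, and its kernel contains $F$.
$\Box$

\begin{defi}
For $u\in J$ let $t(u)$ be the least degree of an effective divisor $P$
such that $u+\Delta-P$ is linearly equivalent to a divisor supported on
the branch points.
\end{defi}

For $r\leq g$ the set $\{t(u)\leq r\}$ is a finite union of translates of
the image of the $r$-th symmetric product of $C$. So it has dimension $r$.

In what follows $c$ denotes positive constants, not always the same.
They, and the constants implied by $O(\ )$ and $\asymp$, depend only on $N$.

\section{Subbundles of the direct image}

Let $K$ be the function field of $C$. A {\it subspace} always means a
$\bC(z)$ linear subspace of $K$, and dimensions are taken over $\bC(z)$.
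For a subspace $B$ and a divisor $\xi$ on $C$ we set
\[
B(\xi)=B\cap\pi_*\cO(\xi),\qquad \chi(B,\xi)=\chi(\bP^1,B(\xi)).
\]
The $B(\xi)$ are precisely the subbundles of $K(\xi)=\pi_*\cO(\xi)$.
Let $S_i(B)\subset\bZ/N$ be the set of residues of $\ord_{Q_i}\psi$,
where $\psi$ runs over the non-zero elements of $B$.
Note that $S_i(sB)=S_i(B)+1$.

\begin{lem}\label{chi}
\begin{description}
\item[1.] $\chi(B,\xi+D)=\chi(B,\xi)+\dim B$ and
$\chi(B,\xi+\dv\psi)=\chi(\psi B,\xi)$.
\item[2.] If $Q_i$ has coefficient $a$ in $\xi$, then
$\chi(B,\xi)-\chi(B,\xi-Q_i)$ is $1$ for $-a\in S_i(B)$ and is $0$ otherwise.
\item[3.] $S_i(B)$ has $\dim B$ elements.
\end{description}
\end{lem}

\noindent Proof. The statement 1 is clear. The stalk of $B(\xi)$ at $\la_i$
is $\{\psi\in B\mid\ord_{Q_i}\psi\geq-a\}$, and $z-\la_i$ has order $N$ at
$Q_i$. This gives 2. To obtain 3, add 2 over $N$ consecutive values of $a$
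and use 1. $\Box$
\vskip3mm

Until the end of section 6 we fix $u\in J$ and a divisor $\xi$ in the class
$u+\Delta$. For $k\in\bZ^n$ we set
\[
\xi_k=\xi+\sum_ik_iQ_i,\qquad Y_k(B)=\chi(B,\xi_k)-\frac{|k|}N\dim B.
\]
By Lemma \ref{chi} and (\ref{div}), $Y_k(B)$ depends only on $k$ modulo $N$.
It is a sum of $n$ functions, each depending on a single $k_i$, and it
changes by at most $N$ when one $k_i$ is changed. Moreover
\begin{equation}
Y_k(0)=Y_k(K)=0,\qquad Y_{k+{\bf 1}}(B)=Y_k(sB). \label{shift}
\end{equation}
We regard $k$ as a uniformly distributed element of $(\bZ/N)^n$, and write
$\Pr$ and $\bE$ for probability and mean value.

\begin{defi}
The deficiency of a subspace $B$ is $\delta(B)=-\bE\,Y_k(B)$.
\end{defi}

By (\ref{shift}) we have $\delta(0)=\delta(K)=0$ and $\delta(sB)=\delta(B)$.
We say that an index $i$ is {\it bad} for the pair $B,B'$ if
$S_i(B\cap B')\neq S_i(B)\cap S_i(B')$.

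\begin{prop}\label{submod}
For any subspaces $B,B'$ we have $\delta(B)\geq0$ and
\[
\delta(B+B')+\delta(B\cap B')+\frac1N\,\sharp\{i\hbox{ bad for }B,B'\}
\leq\delta(B)+\delta(B').
\]
\end{prop}

\noindent Proof. There is an exact sequence
\[
0\to(B\cap B')(\xi_k)\to B(\xi_k)\oplus B'(\xi_k)\to(B+B')(\xi_k)
\to{\cal T}_k\to0
\]
with ${\cal T}_k$ of finite length. Let $i$ be bad. We can choose
$\psi\in B$ and $\psi'\in B'$ with the same leading term at $Q_i$, of an
order $a$ which does not occur in $B\cap B'$.
Then $\psi-\psi'$ has order $>a$. Suppose that $\psi-\psi'=\alpha-\alpha'$
with $\alpha\in B$ and $\alpha'\in B'$ of orders $>a$. Then
$\psi-\alpha\in B\cap B'$ has order $a$, which is impossible.
So the stalk of ${\cal T}_k$ at $\la_i$ is non-zero for at least one value
of $k_i$ modulo $N$. Taking the mean of the Euler characteristics we obtain
the second inequality.

The function $\delta$ is bounded below and takes values in a discrete set,
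so it has a minimum. By the inequality just proved, the sum of two
minimizing subspaces is minimizing. The largest minimizing subspace is
therefore stable under $s$. It is an ideal of the field $K=\bC(z)[s]$,
so it is $0$ or $K$, and the minimum is $0$. $\Box$

\section{Splitting type}

We shall use two elementary facts on vector bundles on $\bP^1$.
An inclusion of bundles of the same rank can only increase the $a$-th
largest degree of a summand. An extension splits if no summand of the
subbundle has smaller degree than a summand of the quotient.

Write $K(\xi_k)\simeq\bigoplus_{a=1}^N\cO(d_a-1)$ with
$d_1\geq\cdots\geq d_N$. Then $\sum d_a=|k|$. We define functions on
$(\bZ/N)^n$ by
\[
\mu_a=d_a-\frac{|k|}N,\qquad \gamma_r=d_r-d_{r+1},\qquad
h=\sum_{a=1}^N(d_a-d_N)=\sum_{r=1}^{N-1}r\gamma_r=-N\mu_N.
\]
The maximum of $Y_k(B)$ over the subspaces of dimension $r$ is
$\mu_1+\cdots+\mu_r$. If $\gamma_r>0$ it is attained by a unique subspace,
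which we denote by $B_r(k)$.

We have $h(k)=0$ if and only if $N$ divides $|k|$ and
$\xi_k-(|k|/N)D$ has no section. By Lemma \ref{group} this gives
$\Pr(h=0)=\nu(u)/N^{n-1}$, that is,
\begin{equation}
\frac{\nu(u)}{\nu_0}=\frac{\Pr(h=0)}{p_0},\qquad
p_0=\frac{n!}{(m!)^NN^n}\asymp m^{-(N-1)/2}. \label{prob}
\end{equation}

\begin{prop}\label{flat}
For $j\geq1$ we have $\Pr(h=j)=O(j^{N-2})\Pr(h=0)$.
\end{prop}

\noindent Proof. We say that $k$ has type $(j,r)$ if $h(k)=j$ and exactly
$r$ of the $d_a$ are larger than $d_N$. Let $x(j,r)$ be the number of such
$k$. It is zero if just one of $j,r$ is zero.

Let $k$ have type $(j,r)$ with $1\leq r\leq N-1$, and put $B=B_r(k)$.
Let $I_\pm(k)$ be the set of $i$ such that
$\chi(B,\xi_k\pm Q_i)\neq\chi(B,\xi_k)$.
By Lemma \ref{chi}, (\ref{shift}) and the maximality of $Y_k(B)$,
\begin{equation}
\begin{split}
|I_+(k)|&=rm+Y_k(sB)-Y_k(B)\leq rm,\\
|I_-(k)|&=rm+Y_k(B)-Y_k(s^{-1}B)\geq rm.
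\end{split}\label{updown}
\end{equation}
For $i\in I_-(k)$ let $k'$ be obtained from $k$ by lowering $k_i$ by one.
Then one summand of $B(\xi_k)$ is lowered by one, and the quotient
$\cO(d_N-1)^{N-r}$ is unchanged. The extension still splits.
So $k'$ has type $(j-1,r-1)$ or $(j-1,r)$. In the second case
$B_r(k')=B$ and $i\in I_+(k')$. Counting the pairs $(k,i)$ we get
\[
rm\,x(j,r)\leq rm\,x(j-1,r)+n\,x(j-1,r-1).
\]
By induction $x(j,r)\leq\frac{N^r}{r!}\binom{j-1}{r-1}x(0,0)$. $\Box$
\vskip3mm

In particular $\Pr(h=0)>0$. Since $u$ is arbitrary we have

\begin{cor}\label{cover}
The functions $\theta[e]$, $e\in F$, have no common zero. That is, $J$ is
covered by the translates by $F$ of the complement of the theta divisor.
\end{cor}

\section{Subspaces of small deficiency}

Let $b$ be a divisor of $N$. We call a subspace $A$ a {\it block of period}
$b$ if $s^bA=A$ and $\dim A=N/b$. For $a\in\bZ/b$ and $S\subset\bZ/b$ we
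then set
\[
A_a=s^aA,\qquad A_S=\sum_{a\in S}A_a,\qquad y_a(k)=Y_k(A_a)+\delta(A).
\]
Every one dimensional subspace is a block of period $N$.

\begin{prop}\label{atom}
Let $0<\kappa\leq m/N^2$. There is a block $A$ with $\delta(A)<\kappa$ such
that every subspace $B$ with $\delta(B)<2^{-N}\kappa$ is one of the $A_S$.
\end{prop}

\noindent Proof. For $0\leq j\leq N$ put $\kappa_j=2^{j-N}\kappa$, and let
$q_j$ be the least dimension of a non-zero subspace of deficiency
$<\kappa_j$. Since $N\geq q_0\geq\cdots\geq q_N\geq1$, there is $j<N$ with
$q_j=q_{j+1}$. Take $A$ of dimension $q_j$ with $\delta(A)<\kappa_j$, and
put $A_a=s^aA$.

Let $\delta(B)<\kappa_j$. By Proposition \ref{submod} the deficiency of
$B\cap A_a$ is less than $\kappa_{j+1}$. Hence $B\cap A_a$ is $0$ or $A_a$.
In particular two of the $A_a$ are either equal or have intersection $0$.
By the same proposition, fewer than $N\kappa$ indices are bad for any given
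pair taken from $B,A_0,\dots,A_{N-1}$. There are at most $N^2$ pairs and
$N^3\kappa\leq n$. So some index $i$ is bad for none of them.

Let $b$ be the least positive integer with $s^bA=A$. It divides $N$.
The sets $S_i(A_a)=S_i(A)+a$, $0\leq a<b$, cover $\bZ/N$, and they are
disjoint by the choice of $i$. So $\dim A=N/b$, and $K$ is the direct sum
of these $A_a$. Again by the choice of $i$, the set $S_i(B)$ is the union of
those $S_i(A_a)$ for which $A_a\subset B$. Comparing dimensions we see that
$B$ is the sum of these $A_a$. $\Box$

\begin{lem}\label{block}
Let $A$ be a block of period $b$.
\begin{description}
\item[1.] $Y_k(A_S)=\sum_{a\in S}y_a-\delta(A_S)$, and
$|S|\delta(A)-\delta(A_S)$ is an integer. In particular $\sum_ay_a=0$.
\item[2.] If $x=(x_a)_{a\in\bZ/b}$ has sum zero and integral differences, then
\[
\Pr(y=x)=\frac{n!}{b^n}\prod_{a\in\bZ/b}\frac1{(n/b+x_{a+1}-x_a)!},
\]
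where $1/j!=0$ for $j<0$. This is at least $c\,m^{-(b-1)/2}$ when all
$|x_a|\leq\sqrt m/2$.
\end{description}
\end{lem}

\noindent Proof. For each $i$ the set $S_i(A)$ has $N/b$ elements and is
stable under translation by $b$. So it is a single residue class modulo $b$,
and $S_i(A_S)$ is the disjoint union of the $S_i(A_a)$, $a\in S$.
By Lemma \ref{chi} the integer $\chi(A_S,\xi_k)-\sum_{a\in S}\chi(A_a,\xi_k)$
does not depend on $k$. It is therefore equal to its mean value
$|S|\delta(A)-\delta(A_S)$. This proves 1.

Adding $Q_i$ to $\xi_k$ increases $\chi(A_a,\xi_k)$ for exactly one $a$.
This $a$ depends only on $k_i$ and is uniformly distributed. Let $n_a$ be
the number of indices $i$ which give $a$. Then $(n_a)$ has the multinomial
distribution, and $y_{a+1}-y_a=n_a-n/b$ by (\ref{shift}).
This proves the formula in 2. The estimate follows from Stirling's formula.
$\Box$

\begin{lem}\label{line}
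The minimum of $\delta(A)$ over the one dimensional subspaces is $t(u)/N$.
\end{lem}

\noindent Proof. Let $A=\bC(z)\psi$. We can write uniquely
$\xi+\dv\psi=\eta+P$, where $\eta$ is $\phi$ invariant, $P$ is effective,
and every fibre of $\pi$ has a point outside $P$.
Put $\eta_k=\eta+\sum k_iQ_i$. The divisor of $s^ar(z)$ is invariant.
Hence $\psi s^ar(z)$ is a local section of $K(\xi_k)$ if and only if
$s^ar(z)$ is a local section of $K(\eta_k)$. So the $A_a(\xi_k)$ are
isomorphic to the eigenbundles of $\phi$ in $K(\eta_k)$, and
$\sum_a\chi(A_a,\xi_k)=|k|-\deg P$. Taking the mean we get
$N\delta(A)=\deg P$.

By (\ref{div}) any invariant divisor is equivalent to one supported on the
branch points, so $\deg P\geq t(u)$. Conversely a divisor $P$ of least
degree in the definition of $t(u)$ contains no branch point and no whole
fibre. So it arises in this way from some $\psi$. $\Box$

\section{Variation of the splitting type}

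Put $\beta=2^{-N}N^{-2}$ and
\[
\rho(k)=\max\{Y_k(B)\mid\delta(B)<\beta m\}\geq0.
\]
The condition $h(k)=0$ means that $Y_k(B)\leq0$ for all subspaces $B$.
The next proposition says that, up to a bounded factor, it is enough to
test the finitely many subspaces which occur in $\rho$.

\begin{prop}\label{key}
$\Pr(h=0)\geq c\Pr(\rho=0)$.
\end{prop}

We write $k'\sim k$ if $k',k\in(\bZ/N)^n$ differ in exactly one component,
and set
\[
\cL f(k)=\frac1N\sum_{k'\sim k}\big(f(k')-f(k)\big),\qquad
V=\sum_{a=1}^N\mu_a^2.
\]
If $f$ is a sum of functions of single components, then $\cL f=\bE f-f$.

\begin{lem}\label{energy}
If $k'\sim k$ then $|\mu_a(k')-\mu_a(k)|\leq1$ for all $a$. Moreover
\[
\cL V(k)\leq N^2m-2\sum_{\gamma_r>0}\gamma_r\,\delta(B_r(k)).
\]
\end{lem}

\noindent Proof. We may take $\xi_{k'}=\xi_k+jQ_i$ with $0<j<N$. Then
\[
K(\xi_k)\subset K(\xi_{k'})\subset K(\xi_k)\otimes\cO(\la_i).
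\]
So each $d_a$ increases by $0$ or $1$, which gives the first statement.

Let $\gamma_r>0$ at $k$ and put $B_r=B_r(k)$. The same inclusions hold for
the subbundle defined by $B_r$ and for the quotient. At $k'$ the summands of
the subbundle thus have degree $\geq d_r-1$, and those of the quotient have
degree $\leq d_{r+1}\leq d_r-1$. Writing $\mu'_a=\mu_a(k')$ we conclude that
$\mu'_1+\cdots+\mu'_r=Y_{k'}(B_r)$. Summation by parts gives
\[
V(k')-V(k)=\sum_a(\mu'_a-\mu_a)^2
+2\sum_{\gamma_r>0}\gamma_r\big(Y_{k'}(B_r)-Y_k(B_r)\big).
\]
We sum over $k'$, keeping the subspaces $B_r$ fixed, and obtain
\[
\cL V(k)\leq nN-2\sum_{\gamma_r>0}\gamma_r\big(\delta(B_r)+Y_k(B_r)\big).
\]
Since $Y_k(B_r)\geq0$ the lemma follows. $\Box$
\vskip3mm

\noindent Proof of Proposition \ref{key}.
Let $G(k)$ be the sum of the positive $\gamma_r$ for which
$\delta(B_r(k))\geq\beta m$. By Lemma \ref{energy},
\begin{equation}
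2\beta m\,G\leq N^2m-\cL V. \label{drift}
\end{equation}
For any other positive $\gamma_r$ we have
\[
\rho\geq\mu_1+\cdots+\mu_r=\frac1N\sum_{a\leq r<a'}(\mu_a-\mu_{a'})
\geq\frac{r\gamma_r}N.
\]
Hence $h\leq N^2\rho+NG$.

For $0<\ep\leq1$ we introduce the weight
\[
w=\exp\big(\ep(h-3N^2\rho)\big).
\]
If $h\geq2N^2\rho$ then $h\leq2NG$. Otherwise $w\leq e^{-\ep h/2}$.
In both cases
\begin{equation}
wh\leq2NwG+he^{-\ep h/2}. \label{wh}
\end{equation}

When $k$ is replaced by $k'\sim k$, both $h$ and $\rho$ change by at most
$N$. Also $|\mu_a|\leq h$. Therefore
\[
w(k')-w(k)=O(\ep\,w(k)),\qquad V(k')-V(k)=O(1+h(k)).
\]
As the relation $\sim$ is symmetric,
\[
-\bE(w\cL V)=\frac1{2N}\,\bE\sum_{k'\sim k}
\big(w(k')-w(k)\big)\big(V(k')-V(k)\big)
=O(\ep m)\,\bE\big(w(1+h)\big).
\]
With (\ref{drift}) this gives $\bE(wG)=O\big(\bE w+\ep\,\bE(wh)\big)$,
uniformly in $\ep$. We substitute this into the mean of (\ref{wh}) and fix
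$\ep$ sufficiently small, depending only on $N$. The result is
\[
\bE(wh)\leq H\,\bE w+2\,\bE(he^{-\ep h/2}),
\]
where $H\geq1$ depends only on $N$.
Now $w\leq e^{2H}$ if $h\leq2H$, and $w\leq wh/(2H)$ otherwise. Hence
\[
\bE w\leq e^{2H}\Pr(h\leq2H)+\frac12\,\bE w+\bE(he^{-\ep h/2}).
\]
By Proposition \ref{flat} the first and the last terms on the right are
$O(\Pr(h=0))$. So $\bE w=O(\Pr(h=0))$. Finally $w\geq1$ wherever $\rho=0$.
$\Box$

\section{Number of non-vanishing theta functions}

Let $p$ be the least prime factor of $N$.

\begin{theo}\label{main}
There are positive constants $c_1,c_2$, depending only on $N$, such that
for every ${\bf Z}_N$ curve and every $u\in J$
\[
c_1\,T^{\,N-N/p}\leq\frac{\nu(u)}{\nu_0}\leq c_2\,T^{\,N-1},
\qquad T=\min\big(1+t(u),\sqrt m\,\big).
\]
\end{theo}

The two exponents coincide when $N$ is prime. Since
$|F|\asymp m^{(N-1)/2}\nu_0$ we obtain

\begin{cor}
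Let $N$ be prime. Outside a subvariety of $J$ of dimension less than
$\sqrt m$ we have $\nu(u)\geq c\,|F|$.
\end{cor}

\begin{theo}\label{min}
There is $m_0(N)$ such that, for $m\geq m_0(N)$ and every $u\in J$,
\[
\nu(u)\geq\nu_0=\frac1N\,\frac{(Nm)!}{(m!)^N},
\]
with equality if and only if $u\in e_\La+F$. More precisely
$\nu(u)\geq(p-O(1/m))\,\nu_0$ for all other $u$.
For $N=2$ no condition on $m$ is needed.
\end{theo}

\noindent Proof of Theorem \ref{main}. We write $t=t(u)$.

Let us first prove the upper bound. By Lemma \ref{line} there is a one
dimensional subspace $A$ with $\delta(A)=t/N$. If $h(k)=0$, the numbers
$Y_k(A_a)=y_a-t/N$ are integers $\leq0$ with sum $-t$. So there are at most
$\binom{t+N-1}{N-1}$ possibilities for $y$. By Lemma \ref{block} each has
probability at most $p_0$. Thus
\begin{equation}
\nu(u)\leq\binom{t+N-1}{N-1}\nu_0. \label{upper}
\end{equation}
By (\ref{prob}) we also have $\nu(u)/\nu_0\leq1/p_0=O(m^{(N-1)/2})$.

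For the lower bound let $A$ be the block given by Proposition \ref{atom}
with $\kappa=m/N^2$, and let $b$ be its period. By Lemma \ref{block} we have
$\rho(k)=0$ as soon as
\begin{equation}
\sum_{a\in S}y_a\leq\delta(A_S)\qquad\hbox{for all }S\subset\bZ/b.
\label{polytope}
\end{equation}
This holds for $y=0$. So Proposition \ref{key} gives
$\Pr(h=0)\geq c\,m^{-(b-1)/2}$, that is,
$\nu(u)/\nu_0\geq c\,m^{(N-b)/2}$.
If $b<N$ then $b\leq N/p$ and the proof is complete.
It is also complete if $t=0$.

Suppose that $b=N$ and $t\geq1$. We apply Proposition \ref{atom} a second
time, with $\kappa'=\min(t/N,m/N^2)$, and get a block $A'$ of period $b'$.
Since $\delta(A')<t/N$, Lemma \ref{line} shows that $\dim A'>1$.
Hence $b'\leq N/p$.
If $\delta(A_S)<2^{-N}\kappa'$, then $A_S$ is a sum of translates of $A'$.
So $A_S$ is stable under $s^{b'}$, and $S$ is a union of residue classes
modulo $b'$. It follows that (\ref{polytope}) holds for every integral
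vector $y$ which has sum zero on each residue class modulo $b'$ and
satisfies
\[
|y_a|\leq R=\min\big(2^{-N}\kappa'/N,\ \sqrt m/2\big).
\]
The number of these vectors is at least $c(1+R)^{N-b'}$, and $1+R\geq cT$.
By Lemma \ref{block} each of them has probability at least $c\,p_0$.
Proposition \ref{key} and (\ref{prob}) now give the lower bound. $\Box$
\vskip3mm

\noindent Proof of Theorem \ref{min}. Let $A$ be one dimensional with
$\delta(A)=t/N$. For $0\leq r\leq N$ and $0\leq a<N$ we set
\[
W_r=A_0+\cdots+A_{r-1},\qquad x_a=\delta(W_{a+1})-\delta(W_a),
\]
and we read the index of $x_a$ modulo $N$.
Then $\sum x_a=0$ and $x_0=t/N$. By Lemma \ref{block} and Proposition
\ref{submod} the numbers $t/N-x_a$ are integers $\geq0$. Their sum is $t$,
so $|x_{a+1}-x_a|\leq t$.

Suppose that $y$ is a cyclic shift of $x$, say $y_{j+a}=x_a$ for all $a$.
Then $Y_k(s^jW_r)=0$ for all $r$ by Lemma \ref{block}. So $K(\xi_k)$ is a
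successive extension of line bundles of equal degree, and $h(k)=0$.
For every integer $v$ we have $m^v\,m!/(m+v)!\geq\max(0,1-v^2/m)$.
Hence each cyclic shift of $x$ occurs with probability
\[
p_0\prod_a\frac{m!}{(m+x_{a+1}-x_a)!}\geq p_0\Big(1-\frac{Nt^2}m\Big).
\]

If $t=0$, which means $u\in e_\La+F$, this and (\ref{upper}) give the known
value $\nu(u)=\nu_0$.
If $t>0$ the vector $x$ is not constant, so it has at least $p$ distinct
cyclic shifts. Thus
\begin{equation}
\nu(u)\geq p\Big(1-\frac{Nt^2}m\Big)\nu_0. \label{near}
\end{equation}
Put $T_0=p/c_1$. If $T\geq T_0$, Theorem \ref{main} gives
$\nu(u)\geq p\,\nu_0$. Otherwise $t<T_0$ or $m<T_0^2$. In all cases we get,
for $t>0$,
\[
\nu(u)\geq p\Big(1-\frac{NT_0^2}m\Big)\nu_0.
\]
The right hand side exceeds $\nu_0$ when $m>2NT_0^2$.
The statement for $N=2$ is proved in section \ref{hyper}. $\Box$

\section{Szeg\"o kernel and projective embedding}

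We fix a representative in $\bC^g$ for each $e\in F$. Another choice only
multiplies $\theta[e]$ by a constant. By Corollary \ref{cover} we have a
holomorphic map
\[
\Phi:\bC^g\longrightarrow\bP^{|F|-1},\qquad\Phi(u)=(\theta[e](u))_{e\in F}.
\]
By (\ref{trans}) it is periodic with respect to
\[
\Gamma'=\{l\in\Gamma\mid\langle e,l\rangle\in\bZ\hbox{ for all }e\in F\}.
\]
The pairing is unimodular and $\phi$ invariant. So $\Gamma'$ has index $|F|$
in $\Gamma$ and contains $(1-\phi)\Gamma$. By Lemma \ref{group} the two
lattices are equal. Thus $1-\phi$ induces an isomorphism
$J\simeq\bC^g/\Gamma'$.

\begin{theo}\label{emb}
For every ${\bf Z}_N$ curve, $\Phi$ induces a closed embedding of
$\bC^g/\Gamma'\simeq J$ into $\bP^{|F|-1}$.
\end{theo}

For $N=2$ and $N=3$ the polarization is four times and three times the
principal one, and the statement is a case of the theorem of Lefschetz.
For $N\geq7$ the number $N^{n-2}$ of coordinates is smaller than $2^g$.

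Let $E(x,y)$ be the prime form \cite{F}. We fix lifts of the $Q_j$ to the
universal cover $\tilde C$, and local coordinates at them.
For $\theta(u)\neq0$ the values of the Szeg\"o kernel at the branch points are
\[
r_j(x)=\frac{\theta(u+Q_j-x)}{\theta(u)E(Q_j,x)},\qquad x\in\tilde C.
\]
They are meromorphic sections of the line bundle $L$ of the class
$u+\Delta$. The only pole of $r_j$ is a simple one at $Q_j$, and its
principal part at the chosen lift does not depend on $u$.
We put $r=(r_1,\dots,r_n)$ and $\la={\rm diag}(\la_1,\dots,\la_n)$.

\begin{lem}\label{matrix}
There are non-zero constants $c_{ij}$, independent of $u$, such that the
matrix $M=M(u)$ with
\[
M_{ii}=0,\qquad M_{ij}=c_{ij}\frac{\theta(u+Q_j-Q_i)}{\theta(u)}\quad(i\neq j)
\]
has the properties 1 and 2 below.
\begin{description}
\item[1.] At a general point of $C$ the left kernel of $z-\la-sM$ is spanned
by $r$.
\item[2.] The graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined when
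$M_{ij}$ or $M_{ji}$ is non-zero is connected.
\end{description}
Moreover the functions $\theta(u+Q_j-x)$, $1\leq j\leq n$, have no common
zero on $\tilde C$.
\end{lem}

\noindent Proof. Since $H^0(L)=0$, the $r_i$ are a basis of
$H^0(L(\sum Q_i))$. By (\ref{div}) the section $(z-\la_j)r_j/s$ belongs to
this space and is regular at $Q_j$. Comparing the principal parts we get
\[
(z-\la_j)\,r_j=s\sum_ir_iM_{ij}
\]
with $M$ of the stated form. The matrix $z-\la-sM$ has rank $n-1$ at $Q_1$,
so its general rank is at least $n-1$. This proves 1.

If the graph were disconnected, we could replace by zero the entries of $r$
outside one component. This would give a second kernel vector, so 2 holds.

Finally $\pi_*L\simeq\cO(-1)^N$. Hence $L(\sum Q_i)\simeq L(mD)$ is
generated by its sections, and the $r_j$ have no common zero outside the
branch points. Over $Q_j$ the function $\theta(u+Q_j-x)$ is not zero.
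$\Box$
\vskip3mm

\noindent Proof of Theorem \ref{emb}.
Given $u$, choose $e\in F$ with $\theta(u+e)\neq0$.
Let $q_j=2\pi iq_j''+q_j'\tau\in\bC^g$ be the vector $Q_j-Q_1$, and set
\[
\hat M_{ij}(u)=\exp\big(u(q_j'-q_i')^t\big)M_{ij}(u+e),\quad
\psi_j(x,u)=\exp(uq_j'^{\,t})\,\theta(u+e+Q_j-x).
\]
For $i\neq j$ the entry $\hat M_{ij}$ is a constant multiple of
$\theta[e+q_j-q_i](u)/\theta[e](u)$, which is an affine coordinate of
$\Phi(u)$. By Lemma \ref{matrix} the left kernel of $z-\la-s\hat M(u)$ is
spanned by the vector $(\psi_j(x,u)/E(Q_j,x))_j$.

Suppose that $\Phi(\tilde u)=\Phi(u)$. Then $\theta(\tilde u+e)\neq0$ and
$\hat M(\tilde u)=\hat M(u)$. So the quotient
$\psi_j(x,\tilde u)/\psi_j(x,u)$ does not depend on $j$.
By the last part of Lemma \ref{matrix} it has neither zeros nor poles.
Its multiplier is $1$ along each $A$ cycle and $\exp(\tilde u_a-u_a)$ along
the $a$-th $B$ cycle. Its logarithmic differential is thus a holomorphic
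1-form with $A$ periods in $2\pi i\bZ$, and the $B$ periods show that
$l=\tilde u-u\in\Gamma$.

By (\ref{trans}) the number $\exp(2\pi i\langle e_1,l\rangle)$ is the same
for all $e_1\in F$ with $\theta(u+e_1)\neq0$. Hence
$\langle q_j-q_i,l\rangle\in\bZ$ whenever $M_{ij}(u+e)\neq0$.
As the graph is connected, these differences generate $F$, and
$l\in\Gamma'$. So $\Phi$ is injective on $\bC^g/\Gamma'$.

Suppose next that the derivative of $\Phi$ at $u$ in a direction
$v\in\bC^g$ vanishes. Then $\partial_v\hat M=0$. Differentiating the kernel
equation we see that $\partial_v\log\psi_j(x,u)$ does not depend on $j$.
It is therefore holomorphic on $\tilde C$. Its differential is a holomorphic
1-form on $C$ with $A$ periods $0$ and $B$ periods $v$. Hence $v=0$, and
$\Phi$ is an immersion. $\Box$

\section{Examples}

\subsection{$N=2$}\label{hyper}

Here we complete the proof of Theorem \ref{min}. We use the notation of the
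proof of Proposition \ref{flat}. Let $k$ have type $(j,1)$ and put
$B=B_1(k)$. The subspace $sB=s^{-1}B$ is different from $B$, so
$Y_k(sB)\leq\mu_2=Y_k(B)-j$. Then (\ref{updown}) improves to
\[
|I_+(k)|\leq m-j,\qquad|I_-(k)|\geq m+j.
\]
In particular $j\leq m$. The same double counting gives
\[
(m+1)\,x(1,1)\leq2m\,x(0,0),\qquad
(m+j)\,x(j,1)\leq(m-j+1)\,x(j-1,1)
\]
for $2\leq j\leq m$. Hence
$\binom{2m}{m}x(j,1)\leq2\binom{2m}{m+j}x(0,0)$.
There are $4^m$ vectors $k$ in all. Summing over $j$ we obtain
\[
2\nu(u)=x(0,0)\geq\binom{2m}m=2\nu_0.
\]
If equality holds, there is a $k$ of type $(1,1)$ with $|I_-(k)|=m+1$.
For this $k$ we have $Y_k(B)+Y_{k+{\bf 1}}(B)=\mu_1+\mu_2=0$.
Since $Y_k(B)$ is a sum of functions of single components, the left hand
side is $-2\delta(B)$. So $t(u)=0$ by Lemma \ref{line}.

As $m=g+1$, we have proved

\begin{cor}
Every translate of the theta divisor of a hyperelliptic Jacobian of
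dimension $g$ misses at least $\binom{2g+1}{g}$ half periods.
Equality holds only for the symmetric translates.
\end{cor}

\subsection{$t(u)=1$}

In this case the $N$ values of $y$ allowed in the proof of (\ref{upper})
are exactly the cyclic shifts of the vector $x$ in the proof of
Theorem \ref{min}. Therefore
\[
\nu(u)=\frac{Nm}{m+1}\,\nu_0.
\]
So the factor $p$ in Theorem \ref{min} is best possible when $N$ is prime.
The first values are as follows.
\[
\begin{array}{cc|c|c|c|c}
N&m&g&|F|&\nu_0&\nu(u)\hbox{ for }t(u)=1\\ \hline
2&3&2&16&10&15\\
4&1&3&16&6&12\\
3&2&4&81&30&60\\
5&1&6&125&24&60
\end{array}
\]

\subsection{Composite $N$}

The upper exponent in Theorem \ref{main} is attained for general $u$, where
$\nu(u)=|F|$. Let us show that the lower exponent is attained as well.

The curve $C$ covers the ${\bf Z}_p$ curve $C'$ with function field
$K'=\bC(z,s^{N/p})$. Let $P$ be the pull back of a general effective divisor
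of degree $r\leq\sqrt m$ on $C'$, and take $\xi=P+(g-1-\deg P)Q_1$.
These classes form a family of dimension $r$, so $r\leq t(u)\leq rN/p$.

The divisors $\xi_k$ are invariant under $\phi^p$. Hence $K(\xi_k)$ is the
direct sum of the subbundles defined by $s^aK'$, $0\leq a<N/p$.
If $h(k)=0$, then $Y_k(s^aK')=0$ for all $a$. For the block $A=\bC(z)$ this
imposes $N/p$ independent affine conditions on $y$. We also have
$y_a=O(r)$, as in the proof of (\ref{upper}). Thus
$\nu(u)=O\big((1+r)^{N-N/p}\big)\nu_0$.

\section{Concluding Remarks}

We have seen that the characteristics in the Thomae formula are singled out
by an extremal property. The number $N\nu_0$ is the dimension of the weight
zero subspace in the $Nm$-th tensor power of the vector representation of
$sl_N$, whose relation with the Thomae formula was pointed out in \cite{N}.
In Theorem \ref{min} this multiplicity controls the non-vanishing on the
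whole Jacobian.

For $N\geq3$ and $m<m_0(N)$ we have proved only $\nu(u)\geq c_1\nu_0$, and
we do not know whether $\nu(u)\geq\nu_0$ holds in that range.
Our constants are effective, but the value of $m_0(N)$ which the proof
gives is very large. An argument which constructs the weight zero subspace
directly from the non-vanishing theta functions might remove the
restriction.

The proofs use the fact that $s$ has a simple zero at every branch point,
in particular in (\ref{updown}). For other cyclic coverings it can happen
that every invariant divisor of degree $g-1$ is special \cite{FZ}, and then
Corollary \ref{cover} fails. It is natural to ask whether the existence of
one non-special invariant divisor is enough to restore it.

\end{document}
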